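\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Main Theorem}
\newcommand\sd{\operatorname{sd}}
\newcommand\lk{\operatorname{link}}

\title{Short proofs for extremal examples of collapsible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Adiprasito, Benedetti and Lutz on extremal collapsible complexes.

(1) In each dimension $d\ge2$ there are a collapsible shellable complex with one free face and a non-evasive complex with two. We obtain both, on $d+5$ vertices, from a single $7$-vertex example by one-point suspensions.

(2) In each dimension $d\ge 3$, the same operation leads to a complex on $6d+5$ vertices with two different optimal discrete Morse vectors.

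(3) Their $5$-manifold different from the ball can be collapsed by hand.

We also give a direct proof that randomized discrete Morse algorithms find exponentially many critical cells on iterated barycentric subdivisions.
\end{abstract}

\section{Introduction}

A simplicial complex is collapsible, in the sense of Whitehead \cite{Wh}, if it can be reduced to a vertex by repeatedly removing a free face together with the one face that properly contains it. So a collapsible complex other than a point has a free face. Under the stronger assumption of non-evasiveness it has two (Lemma~\ref{lem:bound}). Adiprasito, Benedetti and Lutz \cite{ABL} showed that neither bound improves as the dimension grows. Our first goal is an elementary proof of their result.

\begin{mthm}[Theorem~\ref{thm:free}]
Let $d\ge2$. There exist, on $d+5$ vertices each,
\begin{enumerate}
\item[\rm(i)] a collapsible and shellable $d$-complex with exactly one free face, and
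\item[\rm(ii)] a non-evasive $d$-complex with exactly two free faces.
\end{enumerate}
\end{mthm}

Two-dimensional examples for (i) go back to Simon \cite{Si} and Hachimori \cite{Ha}; see \cite{GPPTW,SW} for their role in complexity theory. In higher dimensions, later work such as \cite{BB,BP} relies on the construction of \cite{ABL}. That construction has $2^d+d+1$ vertices. It uses a regular triangulation of an antiprism subdivision of the cross-polytope, boundary identifications, and a line shelling. Part (ii) is then derived by gluing barycentric subdivisions.

We use one observation instead: \emph{a one-point suspension at a vertex lying in all free faces does not change the number of free faces}. This reduces both parts to dimension two, where they can be read off a four-line table. The operation itself is classical \cite{PB}. Joswig and Lutz \cite{JL} showed that it preserves shellability and non-evasiveness, and we include the short arguments. The closest precedent for our use of it is due to Lofano and Newman \cite{LN}, who showed that it preserves the \emph{absence} of free faces.

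The three other main theorems of \cite{ABL} also have short proofs.

\begin{mthm}[Theorem~\ref{thm:five}]
Some collapsible simplicial $5$-manifold with face vector
\[(5013,\,72300,\,290944,\,495912,\,383136,\,110880)\]
is not homeomorphic to a ball.
\end{mthm}

The manifold is the one from \cite{ABL}, where a collapse was found by computer. We replace the computation by three collapses of cones. As in \cite{ABL}, the fact that the complex is a manifold rests on the work of Cannon and Edwards on double suspensions.

In Forman's discrete Morse theory \cite{Fo}, a complex is dismantled completely by elementary collapses and by deletions of single maximal faces, called \emph{critical}. The \emph{discrete Morse vector} $(c_0,\dots,c_d)$ counts the critical faces by dimension. It is \emph{optimal} if $\sum c_i$ is as small as possible.

\begin{mthm}[Theorem~\ref{thm:two}]
For each $d\ge3$, some contractible non-collapsible $d$-complex on $6d+5$ vertices has both $(1,0,\dots,0,1,1,0)$ and $(1,0,\dots,0,0,1,1)$ as optimal discrete Morse vectors.
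\end{mthm}

For $d=3$ this gives $23$ vertices, compared with $106$ in \cite{ABL}. We keep their idea of protecting faces by copies of a complex with one free face, but the faces to be protected are now those of a single simplex.

The last result concerns the random algorithm of Benedetti and Lutz \cite{BL}. The idea of trapping it in many small subcomplexes without free faces is again from \cite{ABL}.

\begin{mthm}[Theorem~\ref{thm:random}]
Let $K$ be a complex of dimension $d\ge3$. On the $\ell$-th barycentric subdivision of $K$, the random discrete Morse algorithm finds $\Theta\big(((d+1)!)^\ell\big)$ critical cells, both in expectation and asymptotically almost surely. In particular, it finds $\Omega(e^\ell)$ of them.
\end{mthm}

No result of \cite{ABL} is used in the proofs. Section~\ref{sec:free} uses only the definitions.

\section{Complexes with one or two free faces}\label{sec:free}

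All complexes are finite and contain the empty face. We write $\sigma+x$ and $\sigma-x$ for adding and removing a vertex. We identify a face $\sigma$ with the simplex it spans, and write $\partial\sigma$ for the complex of its proper subsets.

A nonempty face $\sigma$ is \emph{free} if $\sigma+x$ is a face for exactly one vertex $x\notin\sigma$. Removing the pair $(\sigma,\sigma+x)$ is then an \emph{elementary collapse}. A complex is \emph{non-evasive} if it is a point, or if it has a vertex whose link and deletion are non-evasive. Paths and cones are non-evasive.

An order $F_1,\dots,F_n$ of the facets of a pure complex is a \emph{shelling} if, for each $j$, the subsets of $F_j$ lying in no earlier facet have a unique minimal element $R_j$. We call the shelling \emph{proper} if $R_j\neq F_j$ for all $j$. Two standard collapses will be used.
\begin{enumerate}
\item[(C1)] A cone $x*L$ collapses onto $x*L'$ for any subcomplex $L'\subseteq L$. Remove the pairs $(\tau,\tau+x)$ with $\tau\in L\setminus L'$, larger ones first. In particular, cones are collapsible.
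\item[(C2)] A complex with a proper shelling collapses onto $F_1\cup\dots\cup F_j$ for every $j\ge1$, and hence is collapsible. To undo the last facet, pick $x\in F_n\setminus R_n$ and remove the pairs $(\tau,\tau+x)$ with $R_n\subseteq\tau\subseteq F_n-x$, larger ones first.
\end{enumerate}

\begin{lem}\label{lem:base}
There are pure $2$-complexes $E_2$ and $\Sigma_2$ on the vertices $1,\dots,7$ such that $E_2$ is non-evasive with free faces $17$ and $57$ only, and $\Sigma_2$ has a proper shelling and the single free face $15$.
\end{lem}

\begin{proof}
Suppose we attach to a pure $2$-complex a cone, with a new apex, over a path in its $1$-skeleton. The edges of the path are not free afterwards, and the only new free faces are the two edges from the apex to the ends of the path. Starting from the triangle $123$, do this four times:
\begin{center}
\begin{tabular}{clll}
\toprule
apex & path & new triangles & free edges afterwards\\
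\midrule
4 & 2--1--3 & 124, 134 & 23, 24, 34\\
5 & 2--4--3 & 245, 345 & 23, 25, 35\\
6 & 4--5--3--2 & 456, 356, 236 & 25, 26, 46\\
7 & 1--4--6--2--5 & 147, 467, 267, 257 & 17, 57\\
\bottomrule
\end{tabular}
\end{center}
Call the result $E_2$. It is non-evasive: when we delete $7,6,5,4$ in turn, each link is a path, and a triangle remains.

Let $\Sigma_2$ be $E_2$ together with the triangle $157$. This covers both free edges. The edge $15$ is new, so it is the only free face. List the triangles in order of appearance. For the first triangle of each row, the minimal new face is the apex. Every other triangle after $123$ has two old edges and one new edge. So the list is a proper shelling.
\end{proof}

Up to relabeling, $\Sigma_2$ is Hachimori's complex \cite{Ha}, whose facets are listed in \cite{GPPTW}.

To raise the dimension, let $K$ be a pure complex of dimension at least one with vertex set $V$. Let $v\in V$, and let $W$ be a nonempty set of new vertices. For $\sigma\subseteq(V-v)\cup W$ put
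\[
\pi(\sigma)=\begin{cases}(\sigma\setminus W)+v&\text{if }W\subseteq\sigma,\\ \sigma\setminus W&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad K[W]=\{\sigma:\pi(\sigma)\in K\}.
\]
This is the $(|W|-1)$-fold \emph{one-point suspension of $K$ at $v$}. For $\tau\in K$, let $\hat\tau$ be $\tau$ with $v$, if present, replaced by all of $W$. A facet $F\ni v$ of $K$ gives the facet $\hat F$ of $K[W]$. A facet $F\not\ni v$ gives the facets $F\cup(W-w)$ for $w\in W$. Thus $K[W]$ is pure, of dimension $\dim K+|W|-1$.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item[\rm(a)] If all free faces of $K$ contain $v$, then the free faces of $K[W]$ are exactly the $\hat\tau$ with $\tau$ free in $K$.
\item[\rm(b)] If $K$ is non-evasive, so is $K[W]$.
\item[\rm(c)] If $K$ has a proper shelling, so does $K[W]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If a face $\sigma$ misses two elements of $W$, then either can be added to it, so $\sigma$ is not free. Otherwise the vertices outside $\sigma$ correspond bijectively to those outside $\pi(\sigma)$: the missing element of $W$, if there is one, corresponds to $v$. Under this correspondence $\pi(\sigma+x)=\pi(\sigma)+x$. Hence $\sigma$ is free if and only if $\pi(\sigma)$ is. Finally, the only preimage of a face $\tau\ni v$ is $\hat\tau$.

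(b) For $|W|=1$ we have $K[W]\cong K$. For $|W|\ge2$ and $w\in W$, the link of $w$ is $K[W-w]$. The deletion of $w$ is a cone, with any other element of $W$ as apex. Now use induction on $|W|$.

(c) Write $W=\{w_1,\dots,w_k\}$. In the shelling of $K$, replace each $F_j\ni v$ by $\hat F_j$, and each $F_j\not\ni v$ by the group $F_j\cup(W-w_1),\dots,F_j\cup(W-w_k)$. The facets replacing $F_j$ generate the complex $\{\sigma:\pi(\sigma)\subseteq F_j\}$. So a face $\sigma$ of this complex lies in no earlier group exactly when $\pi(\sigma)\supseteq R_j$, that is, when $\sigma\supseteq\hat R_j$. The minimal new face is therefore $\hat R_j$ in the first case, and $R_j\cup\{w_1,\dots,w_{i-1}\}$ for the $i$-th facet in the second. It is not the whole facet, because $R_j\ne F_j$.
\end{proof}

\begin{thm}\label{thm:free}
For every $d\ge2$ there are $d$-complexes $\Sigma_d$ and $E_d$, each on $d+5$ vertices, with the following properties. The complex $\Sigma_d$ is shellable and collapsible, and has exactly one free face. The complex $E_d$ is non-evasive and has exactly two free faces, which meet in a face of codimension one in each.
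\end{thm}

\begin{proof}
Let $|W|=d-1$. Put $\Sigma_d=\Sigma_2[W]$, suspended at the vertex $5$, and $E_d=E_2[W]$, suspended at the vertex $7$. By Lemmas~\ref{lem:base} and~\ref{lem:lift}, $\Sigma_d$ has a proper shelling and the single free face $W+1$. It is collapsible by (C2). By the same lemmas, $E_d$ is non-evasive with free faces $W+1$ and $W+5$ only.
\end{proof}

For completeness, we prove the bound from \cite{ABL} that makes $E_d$ extremal.

\begin{lem}\label{lem:bound}
A non-evasive complex other than a point has at least two free faces.
\end{lem}

\begin{proof}
Use induction on the number of vertices. Let $v$ have non-evasive link and deletion. If the link is not a point, adding $v$ to two of its free faces gives two free faces. If the link is a point $u$, then $v$ is free. In that case either the complex is the edge $uv$, and $u$ is free too, or the deletion has a free face other than $u$, which stays free in the whole complex.
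\end{proof}

\section{Complexes with two optimal Morse vectors}

We first record how $\Sigma_d$ collapses relative to its free face.

\begin{lem}\label{lem:gadget}
The free face $\sigma$ of $\Sigma_d$ has a vertex $a$ such that $\Sigma_d$ collapses onto $\partial\sigma\setminus\{\sigma-a\}$. Moreover, $\Sigma_d$ can be reduced to $\partial\sigma$ by collapses and the deletion of one critical $(d-1)$-face.
\end{lem}

\begin{proof}
We have $\sigma=W+1$; take $a=1$. The shelling of $\Sigma_d$ begins with the facets of $123*\partial W$. By (C2) and (C1), $\Sigma_d$ collapses onto $1*\partial W=\partial\sigma\setminus\{W\}$. All proper faces of $W$ survive, so $W$ is removed in a pair $(W,\beta)$. Deleting only $\beta$ at that step proves the second claim.
\end{proof}

\begin{thm}\label{thm:two}
For every $d\ge3$ there is a contractible, non-collapsible $d$-complex $K_d$ on $6d+5$ vertices for which $(1,0,\dots,0,1,1,0)$ and $(1,0,\dots,0,0,1,1)$ are optimal discrete Morse vectors.
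\end{thm}

\begin{proof}
\textbf{Construction.} In $\Sigma_2$ and in its shelling, replace $456$ by $458,\,568,\,468$, where $8$ is a new vertex. The shelling stays proper, $15$ is still the only free face, and $16$ and $18$ are not edges. Suspend this complex at $5$, using a set $U$ of $d-2$ vertices, and call the result $\Gamma$. By Lemma~\ref{lem:lift}, $\Gamma$ is a pure collapsible $(d-1)$-complex whose only free face is $e=U+1$. It has the facet $t=U\cup\{6,8\}$.

The $d$-simplex $\Delta=U\cup\{1,6,8\}$ meets $\Gamma$ in the union of the simplices $t$ and $e$. Put $Y=\Gamma\cup\Delta$ and fix $u\in U$. By (C1), $Y$ collapses onto $\Gamma$ through pairs $(\tau,\tau+u)$.

To each of the $d$ facets $s\ne t$ of $\partial\Delta$, glue a copy $G_s$ of $\Sigma_d$ by identifying its free face with $s$. When $u\in s$, send the vertex $a$ of Lemma~\ref{lem:gadget} to $u$. The result is $K_d$. It has $(d+5)+5d$ vertices. It is contractible, since we glued contractible complexes to $Y$ along simplices.

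\smallskip
\textbf{The two vectors.} Delete $\Delta$ as a critical face. For $s_0=\Delta-u$, reduce $G_{s_0}$ to $\partial s_0$ at the cost of one critical $(d-1)$-face. This disposes of $(s_0,\Delta)$, the first pair in the collapse of $Y$ onto $\Gamma$. The next pairs are the $(s-u,s)$ with $s\ne t,s_0$. Replace each of them by the collapse of $G_s$ onto $\partial s\setminus\{s-u\}$. This is allowed, since $s-u$ now lies only in faces of $G_s$. Remove the remaining pairs, and then collapse $\Gamma$ to a vertex. We obtain $(1,0,\dots,0,0,1,1)$.

Alternatively, start with the collapse $(t,\Delta)$ and continue in the same way. The collapse of $\Gamma$ contains a pair $(r,t)$; at that step, delete $r$ alone as a critical face. We obtain $(1,0,\dots,0,1,1,0)$.

\smallskip
\textbf{Non-collapsibility.} The only free face of $K_d$ is $t$. Indeed, the free face $s$ of $G_s$ also lies in $\Delta$. Every proper face of $\Delta$ other than $t$, in particular $e$, lies in some $G_s$. The facets of $\Gamma$ other than $t$ are maximal in $K_d$. So a collapse of $K_d$ to a vertex would begin with $(t,\Delta)$.

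Suppose there is such a collapse, and stop it just before it first removes a $(d-2)$-face $\rho$ of $Y$. At this moment $\rho$ lies in at most one $(d-1)$-face.

In $Y$, however, $\rho$ lies in at least two $(d-1)$-faces other than $t$. If $\rho\not\subseteq\Delta$, take two facets of $\Gamma$. If $\rho\subseteq\Delta$ but $\rho\not\subseteq t$, take two facets of $\partial\Delta$. If $\rho\subseteq t$, take one of each, using $\rho\neq e$. Let $s$ be either of the two.
\begin{itemize}
\item If $s\in\Gamma$, then $s$ is still present. It is maximal in $K_d$, so it can only be removed together with a $(d-2)$-face of $Y$.
\item If $s\subseteq\Delta$, then $\partial s$ is still present. After the first step, the faces of $G_s\setminus\partial s$ lie only in faces of $G_s$. So every step that has removed a face of $G_s$ was an elementary collapse within $G_s$, and what remains of $G_s$ is contractible. The cycle $\partial s$ is therefore a boundary in it, and $\rho$ lies in one of its $(d-1)$-faces.
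\end{itemize}
No two of the complexes $\Gamma$ and $G_s$ share a $(d-1)$-face. Hence $\rho$ still lies in two $(d-1)$-faces, a contradiction.

Since $\chi(K_d)=1$, the number of critical faces is always odd. It cannot be $1$, so both vectors are optimal.
\end{proof}

\section{A collapsible 5-manifold that is not a ball}

We use two published results. The first is the Bj\"orner--Lutz triangulation of the Poincar\'e homology sphere \cite{BjL}. It has face vector $(16,106,180,90)$ and a vertex adjacent to all others. The second is the Cannon--Edwards criterion \cite{Ca,Ed}: a triangulated closed homology manifold of dimension at least $5$ whose vertex links are simply connected is a topological manifold.

\begin{thm}\label{thm:five}
There is a collapsible simplicial $5$-manifold $N$, not homeomorphic to a ball, with $f(N)=(5013,72300,290944,495912,383136,110880)$.
\end{thm}

\begin{proof}
\textbf{Construction} (following \cite{ABL}). Delete a vertex of degree $15$ from the Bj\"orner--Lutz triangulation. This leaves an acyclic $3$-manifold $P$ with $\pi_1(P)\ne1$. Let $Q$ be the staircase triangulation of $P\times[0,1]$, let $M=\partial Q$, and let $L=Q\cup v*M$.

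Then $M$ is a homology $3$-sphere, and $L$ is a homology manifold with the homology of $S^4$. Away from $v$, it is a PL manifold. Since $M$ contains $P\times\{0\}$, the map $\pi_1(M)\to\pi_1(Q)$ is onto, so $L$ is simply connected.

Glue two copies $L_1,L_2$ of the barycentric subdivision $\sd L$ along the closed star $D$ of $v$. Write $D=v*X$, where $X\cong\sd M$. With new vertices $v_1,v_2$, put
\[N=(v_1*L_1)\cup(v_2*L_2).\]

\textbf{Collapsibility.} By (C1), $v_1*L_1$ collapses onto $v_1*D=v*(v_1*X)$, and this collapses onto $v*X=D$. These steps collapse $N$ onto the cone $v_2*L_2$, which is collapsible.

\smallskip
\textbf{Topology.} Let $B$ be the subcomplex induced on the vertices other than $v,v_1,v_2$. The link in $N$ of a vertex $x\in B$ is a cone over a PL $3$-sphere if $x\notin D$. If $x\in D$, it consists of two such cones glued along the boundary $3$-ball $\lk_D(x)$. In both cases it is a PL $4$-ball with boundary $\lk_B(x)$. So near $B$, the complex $N$ is a manifold with boundary $B$.

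In the double of $N$ along $B$, each vertex link is a PL $4$-sphere, a copy of $\sd L$, or the suspension of $X$. By the Cannon--Edwards criterion, the double is a manifold. Hence so is its open subset $N\setminus B$, and $N$ is a manifold with boundary $B$.

Finally, $B$ consists of two copies of the deletion of $v$ in $\sd L$, glued along $X$. It retracts onto one copy, which is homotopy equivalent to $Q$. So $\pi_1(B)\neq1$, and $N$ is not a ball.

\smallskip
\textbf{Face numbers.} We have $f(P)=(15,91,141,64)$ and $f(\partial P)=(15,39,26)$. The staircase triangulation of $Z\times[0,1]$ has $(k+2)f_k(Z)+kf_{k-1}(Z)$ faces of dimension $k$. This gives
\[f(M)=(30,236,412,206),\qquad f(L)=(31,318,982,1155,462).\]
In the barycentric subdivision, the interior of a $j$-face contains $(k+1)!\,S(j+1,k+1)$ faces of dimension $k$, where $S$ denotes Stirling numbers of the second kind. After coning we get
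\begin{align*}
f(v_i*L_i)&=(2949,39506,153330,255372,194040,55440),\\
f(D)&=(885,6712,15716,14832,4944,0).
\end{align*}
Now $f(N)=2f(v_i*L_i)-f(D)$ is as stated.
\end{proof}

\section{Random Morse vectors of barycentric subdivisions}

Let $k$ be the dimension of the current complex. The algorithm \texttt{random} of \cite{BL} collapses a uniformly chosen free $(k-1)$-face if there is one, and otherwise deletes a $k$-face as critical. The variants \texttt{random-lex-first} and \texttt{random-lex-last} of \cite{ABL} first order the vertices uniformly at random. Writing faces as increasing sequences, they then always choose the lexicographically smallest, respectively largest, free $(k-1)$-face. We treat all three together.

In a triangulated $d$-ball, a \emph{ridge} is a $(d-1)$-face. A \emph{gallery} is a sequence of $d$-faces in which each is reached from the previous one by crossing a common ridge. We use the following fact \cite[Chapter~1, Lemma~4]{Ze}: every compact polyhedron contained in a simplex is triangulated by a subcomplex of some iterated derived subdivision of the simplex. Derived subdivisions are combinatorially isomorphic to barycentric ones.

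\begin{lem}\label{lem:trap}
For each $d\ge3$ there is an $\alpha$ such that the $\alpha$-th barycentric subdivision $B$ of a $d$-simplex contains in its interior a pure $(d-1)$-dimensional subcomplex $H$, with an order on its vertex set $V(H)$, satisfying the following.
\begin{enumerate}
\item[\rm(i)] Every $(d-2)$-face of $H$ lies in at least two facets of $H$.
\item[\rm(ii)] For each facet $\sigma$ of $H$, the two $d$-faces of $B$ containing $\sigma$ are joined by a gallery in which every crossed ridge meets $V(H)$ in a proper, possibly empty, initial segment of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Bing's house \cite{Bi} is a contractible pure $2$-complex in $\mathbb R^3$ without free edges. Suspend it $d-3$ times and place it in the interior of the $d$-simplex. Some iterated derived subdivision $B_0$ contains a subcomplex $H_0$ triangulating it. After one more subdivision, we may assume that $H_0$ is an induced subcomplex. Put $B=\sd B_0$ and $H=\sd H_0$, and order $V(H)$ by increasing dimension of the corresponding faces of $H_0$. Suspension and subdivision preserve (i).

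A $d$-face of $B$ is a flag $\varphi_0\subset\dots\subset\varphi_d$ of faces of $B_0$. Suppose its last member in $H_0$ is $\varphi_k$. Then $\varphi_{k+1}=\varphi_k+y$ with $y\notin H_0$. Replace $\varphi_k$ by $\varphi_{k-1}+y$, where $\varphi_{-1}=\emptyset$. This crosses a ridge that meets $V(H)$ in $\{\varphi_0,\dots,\varphi_{k-1}\}$. Repeating this step takes either $d$-face on $\sigma$, through ridges as in (ii), to a flag that starts at a vertex outside $H_0$.

It remains to join any two such flags through ridges disjoint from $V(H)$. This is possible for flags starting at the same vertex, whose link is a sphere or a ball. If $x,y\notin H_0$ are adjacent, then flags $x\subset xy\subset\cdots$ and $y\subset xy\subset\cdots$ share such a ridge. Finally, the subcomplex of $B_0$ induced on the vertices outside $H_0$ is a deformation retract of $|B_0|\setminus|H_0|$, which is connected by Alexander duality.
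\end{proof}

\begin{thm}\label{thm:random}
Let $K$ be a complex of dimension $d\ge3$, and let $X_\ell$ be the number of critical faces found on $\sd^\ell K$ by one of the three algorithms. There is a $p>0$, depending only on $d$ and the algorithm, such that for $\ell\ge\alpha+2$ the variable $X_\ell$ stochastically dominates a binomial variable with parameters
\[m=f_d(K)\,((d+1)!)^{\ell-\alpha-2}\qquad\text{and}\qquad p.\]
Consequently $X_\ell=\Theta\big(((d+1)!)^\ell\big)$, in expectation and asymptotically almost surely.
\end{thm}

\begin{proof}
In each $d$-face of $\sd^{\ell-\alpha-2}K$, choose a $d$-face of its second barycentric subdivision that misses its boundary. After $\alpha$ more subdivisions, we get vertex-disjoint copies $(B_i,H_i)$ of $(B,H)$ in $\sd^\ell K$, for $1\le i\le m$.

Consider the phase in which $d$-faces are still present. Suppose a facet $\sigma$ of $H_i$ is free, so that exactly one of its two $d$-faces has been removed. Somewhere along the gallery of Lemma~\ref{lem:trap}(ii), a removed $d$-face is next to a present one. Their common ridge $\sigma'$ is free as well. We define events $A_i$ on which the algorithm never chooses $\sigma$ in the presence of $\sigma'$.
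\begin{itemize}
\item For \texttt{random-lex-first}, let $A_i$ be the event that $V(H_i)$ comes after the other vertices of $B_i$. Then $\sigma'$ is lexicographically smaller than $\sigma$.
\item For \texttt{random-lex-last}, let $A_i$ be the event that $V(H_i)$ comes before the other vertices of $B_i$, in the order of Lemma~\ref{lem:trap}. Then $\sigma'$ is lexicographically larger than $\sigma$.
\item For \texttt{random}, let $n=f_{d-1}(B)$. Draw in advance independent uniform orders $\omega_{i,1},\dots,\omega_{i,n}$ of the ridges of each $B_i$. The $j$-th time the algorithm selects a free ridge of $B_i$, replace the selection by the first free ridge of $B_i$ in the order $\omega_{i,j}$. This does not change the distribution of the run. Let $A_i$ be the event that all $n$ orders list the facets of $H_i$ last.
\end{itemize}
In each case the events $A_i$ are independent and have the same probability $p>0$, which does not depend on $K$ or $\ell$.

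On $A_i$, all of $H_i$ survives the removal of the $d$-faces. By Lemma~\ref{lem:trap}(i), the first facet of $H_i$ to be removed afterwards is critical. Thus $X_\ell\ge\sum_i\mathbf 1_{A_i}$. Hence $\mathbb E X_\ell\ge pm$, and Chebyshev's inequality gives $\mathbb P[X_\ell\ge pm/2]\to1$. For the upper bound, $\sd^\ell K$ has only $O\big(((d+1)!)^\ell\big)$ faces.
\end{proof}

\end{document}
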